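\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cp}{\mathbb{P}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Ext}{{\textstyle\bigwedge}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}

\title[Multivalued orthogonal complex structures]{Twistor geometry and multivalued\\ orthogonal complex structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
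A multivalued orthogonal complex structure on a conformally flat $2n$-manifold is an $n$-dimensional subvariety of the twistor space that dominates the base. We determine the closed conformally flat manifolds of dimension $2n\ge4$ that carry one: they are exactly the Kleinian manifolds whose limit set lies in a round circle. If the limit set is infinite, every such structure is a warped product over the hyperbolic plane. The criterion extends to closed positive currents, and it allows a singular set of zero area with no energy assumption. The main tool is a factorization of each conformally covariant power of the Laplacian as a Hermitian square. We also prove that if the limit set has zero area and lies in no proper subsphere, then no proper subvariety of the twistor space, of any dimension, dominates the base.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

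Let $M$ be a connected, oriented, locally conformally flat manifold of dimension $2n\ge4$. Its twistor space $\pi:Z(M)\to M$ is a complex manifold. An orthogonal complex structure (OCS) inducing the given orientation is a section of $\pi$ whose image is a complex submanifold. Pontecorvo classified the compact examples with $n=2$ \cite{Pon}. Borisov, Salamon and Viaclovsky showed that an OCS of finite energy on $S^6$ minus a finite set is a warped product, and built warped product structures on flat tori \cite{BSV}. All OCSes on flat tori have since been found \cite{KYZ,WYZ}.

The method of \cite{BSV} is to replace a section by the subvariety that it defines. This leads to the general problem of finding all subvarieties of $Z(M)$ that spread over $M$, whether or not they are sections.

\begin{definition}
An irreducible closed analytic subvariety $Y\subset Z(M)$ \emph{dominates} $M$ if $\pi|_Y$ has rank $2n$ at some smooth point. A \emph{multivalued OCS} on $M$ is a nonempty closed analytic subvariety $X\subset Z(M)$ of pure dimension $n$, all of whose components dominate $M$.
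\end{definition}

Near a generic point, such an $X$ is the graph of an OCS. Elsewhere it may be branched or singular, and it may meet fibers in sets of positive dimension. When $n=2$ it is a divisor; divisors and meromorphic functions on these threefolds were studied in \cite{Gau1,Pon2,Kato}. In general $X$ has codimension $n(n-1)/2$, so line bundle methods no longer apply.

The twistor space of a sphere is projective, so every even-dimensional sphere has many multivalued OCSes. The complement of a round circle in $S^{2n}$ is conformal to $H^2\times S^{2n-2}$, where $H^2$ is the hyperbolic plane. On it we can form
\begin{equation}\label{wp}
J=\pm J_0\oplus J_1(h),\qquad h\in H^2,
\end{equation}
where $J_0$ is the complex structure of $H^2$ and $J_1(h)$ is a multivalued OCS on $S^{2n-2}$ that varies holomorphically with $h$. Following \cite{BSV}, we call a multivalued OCS a \emph{warped product} if its values preserve this splitting. Our main result says that there are no other examples with non-elementary holonomy. We write $\cH^s$ for Hausdorff measure; currents and Kleinian manifolds are reviewed in Section~\ref{back}.

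\begin{theorem}\label{main}
Let $M$ be a closed conformally flat manifold of dimension $2n\ge4$, and let $K\subset M$ be a closed set, possibly empty, with $\cH^2(K)=0$. The following are equivalent.
\begin{enumerate}
\item[(i)] $M\setminus K$ admits a multivalued OCS.
\item[(ii)] $Z(M\setminus K)$ carries a closed positive current of bidimension $(n,n)$ and positive degree.
\item[(iii)] $M$ is a Kleinian manifold $\Omega/\Gamma$ whose limit set $\Lambda$ lies in a round circle.
\end{enumerate}
If these hold and $\Lambda$ is infinite, then every multivalued OCS on $M\setminus K$ lifts to a warped product with respect to this circle.
\end{theorem}

Nothing is assumed about the behavior near $K$. Larger singular sets are constrained as well.

\begin{theorem}\label{size}
Let $M$ be as above, let $1\le a\le n-1$ be an integer, and let $K$ be closed with $\cH^{2a}(K)=0$. If {\rm(i)} or {\rm(ii)} holds, then $M$ is Kleinian and $\dim_{\cH}\Lambda<2a$.
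\end{theorem}

For thin limit sets we can treat subvarieties of every dimension. The twistor spaces concerned include Schottky quotients of the kind studied in \cite{Lar,MO}.

\begin{theorem}\label{all}
Let $M=\Omega/\Gamma$ be a Kleinian manifold with $\cH^2(\Lambda)=0$. Suppose that the smallest round sphere $S^m$ containing $\Lambda$ has $m\ge2$. If $Y\subset Z(M)$ dominates $M$, then the vector fields of $\mathfrak{so}(m+1,1)$ are tangent to the lift of $Y$ to $Z(\Omega)$. In particular, if $m=2n$ then $Y=Z(M)$.
\end{theorem}

For single-valued structures with singularities, the setting of \cite{BSV}, we obtain the following.

\begin{corollary}\label{single}
Let $M$ and $K$ be as in Theorem~\ref{main}, with $n\ge3$. If $M\setminus K$ admits an OCS of class $C^1$, then $M$ is finitely covered by the round sphere, a flat torus, or a Hopf manifold $(\rr^{2n}\setminus\{0\})/\mathbb{Z}$.
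\end{corollary}

The hypothesis on $K$ is sharp here: the product of a closed hyperbolic surface with $S^{2n-2}\setminus\{\infty\}$ has an OCS.

The proof runs as follows. A point of twistor space is a null $n$-plane in the complexified sphere, a quadric $Q$ of dimension $2n$. This is the picture behind the Kerr theorem; see \cite{BW}. An $n$-parameter family of such planes covers a neighborhood of the real points a constant number of times. Its Jacobian is a polynomial on each plane, which we call the focal form. In Section~\ref{focal} we combine this with Plancherel's theorem to write each GJMS operator \cite{GJMS} as a Hermitian square. For the Yamabe operator and a single-valued OCS, this is a form of Gauduchon's integral formula \cite{Gau2}.

In Section~\ref{limit} we apply the factorization to Green's functions with poles on $\Lambda$, assembled into a section of a flat Hilbert bundle, and obtain Theorem~\ref{size}. Once $\Lambda$ has zero area, most round spheres of codimension two avoid it. In Section~\ref{final} we count complex points on these spheres, in the spirit of Lai \cite{Lai}. The count forces the focal form to vanish on so many linear spaces that $\Lambda$ must lie in a circle. The examples are constructed in Section~\ref{warped}.

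\section{Background}\label{back}

Throughout, $c$ denotes a positive constant whose value may change.

\subsection{The twistor space and the quadric}
Let $V=\rr^{2n+1,1}$, extend its form $\ip{\cdot}{\cdot}$ bilinearly to $V_\cc$, and put $G=\SO_\circ(V)$. The null lines of $V_\cc$ form a quadric $Q$, whose real points form $S^{2n}$. The twistor space $Z=Z(S^{2n})$ is one of the two families of maximal isotropic subspaces $E\subset V_\cc$. Thus $\dim E=n+1$, $E^\perp=E$, and $T_EZ=\Ext^2E^*$.

A Lorentzian vector space has no orthogonal complex structure and no isotropic plane, so $E$ contains exactly one real line $x=\pi(E)$. The space $E/x$ is the $(0,1)$-space of an OCS on $T_xS^{2n}$, and $\ip v{\bar v}$ is positive definite on it. The space $Z(M)$ is glued from the sets $Z(U)=\pi^{-1}(U)$ by elements of $G$. We often use the same letter for a null line and a vector spanning it.

\begin{lemma}\label{indep}
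If $\lambda,\lambda'\in S^{2n}\setminus\{\pi(E)\}$ are distinct, then $\ip\cdot\lambda$ and $\ip\cdot{\lambda'}$ are linearly independent on $E$.
\end{lemma}

\begin{proof}
If $s\lambda+s'\lambda'\in E^\perp=E$, then this vector is null, so $ss'=0$. Neither $\lambda$ nor $\lambda'$ lies in $E$, so $s=s'=0$.
\end{proof}

Let $I=\{(E,z)\in Z\times Q:z\subset E\}$, with projections
\[
Z\stackrel{\alpha}{\longleftarrow}I\stackrel{\beta}{\longrightarrow}Q.
\]
Both are holomorphic fiber bundles. Their fibers are $\cp(E)$ and the connected projective manifold $Z_z=\{E:z\subset E\}$. For real $x$, $Z_x$ is the twistor fiber.

A flat chart $\rr^{2n}\subset S^{2n}$ extends to $\cc^{2n}\subset Q$ by $z\mapsto\hat z=(1,z,-\frac12z\cdot z)$, and $\ip{\hat z}{\hat w}=-\frac12(z-w)\cdot(z-w)$. If $x=\pi(E)\in\rr^{2n}$, then $\cp(E)\cap\cc^{2n}=x+D$ for an isotropic $n$-plane $D\cong E/x$. For $v\in D$ we have $|v|^2=2|\mathrm{Im}\,v|^2$.

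A \emph{density of weight $w$} is a function on the forward null cone that is homogeneous of degree $w$. The GJMS operator $P_{2k}$ maps densities of weight $k-n$ to densities of weight $-k-n$. On a conformally flat manifold it is defined for all $k\ge1$ and equals $(-\Delta)^k$ in each flat chart. On $S^{2n}$, for $k<n$, it is positive definite with Green's function $c|x-y|^{2k-2n}$, where the distance is chordal.

\subsection{Currents}
We call a current $T$ of bidimension $(n,n)$ \emph{positive} if $T\wedge i^{n^2}\zeta\wedge\bar\zeta$ is a positive measure for every smooth $(n,0)$-form $\zeta$. Then
\[
T\wedge i^{n^2}\zeta\wedge\bar\zeta=\|\zeta\|_E^2\,d\nu(E)
\]
for a Radon measure $\nu$ and Hermitian seminorms $\|\cdot\|_E$ on $\Ext^nT_E^*Z$. Let $N_E$ be the null space of $\|\cdot\|_E$.

If $T$ is closed on $Z(U)$ and $U$ is connected, then $\pi_*T=d\,[U]$ for a constant $d\ge0$, the \emph{degree} of $T$. Integration over a multivalued OCS is a closed positive current. Its degree is positive, by \eqref{p0} below, so (i) implies (ii) in Theorem~\ref{main}.

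For a domain $U\subset S^{2n}$, define an open neighborhood of $U$ in $Q$ by
\[
\cD(U)=\{z\in Q:\ip zb\ne0\text{ for all }b\in S^{2n}\setminus U\}.
\]
If $z\subset E$ then $z\perp\pi(E)$. Hence $Z_z\subset Z(U)$ for $z\in\cD(U)$.

\begin{lemma}\label{push}
Let $T$ be closed and positive on $Z(U)$, of degree $d$. There is a locally constant function $d(z)\ge0$ on $\cD(U)$ such that
\[
T(\alpha_*\beta^*w)=\int_Qd(z)\,w
\]
for all top-degree forms $w$ with compact support in $\cD(U)$. The number $d(z)$ is a linear function of the homology class of $Z_z$ in $Z(U)$, and $d(x)=d$ for $x\in U$.
\end{lemma}

\begin{proof}
Here $\alpha_*$ is integration over the fiber, and $\alpha_*\beta^*w$ is closed with compact support in $Z(U)$. The left side is a closed positive current of top dimension in $w$, so it is given by a locally constant function. If $w$ is supported near $z$ and has integral $1$, then $\alpha_*\beta^*w$ is Poincar\'e dual to $Z_z$. The pullback by $\pi$ of a similar form on $U$ is dual to $Z_x$.
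\end{proof}

\subsection{Kleinian manifolds}\label{klein}
Let $\Gamma\subset G$ be discrete, with limit set $\Lambda$. If $\Omega=S^{2n}\setminus\Lambda$ is nonempty and connected and $\Gamma$ acts freely on it, we call $\Omega/\Gamma$ \emph{Kleinian}. The critical exponent $\delta$ is the exponent of convergence of $\sum_\gamma|\gamma'(o)|^s$, for $o\in\Omega$. When $\Lambda$ is infinite we use these standard facts.
\begin{enumerate}
\item[(K1)] $\Lambda$ is perfect, and the pairs of fixed points of loxodromic elements are dense in $\Lambda\times\Lambda$.
\item[(K2)] There is a finite measure $\mu$ with support $\Lambda$ and $\gamma^*\mu=|\gamma'|^\delta\mu$ for all $\gamma\in\Gamma$ \cite{Sul}.
\item[(K3)] $\delta\le\dim_{\cH}\Lambda$ \cite{BJ,Pau}.
\end{enumerate}
We also need the following theorem of Schoen and Yau, completed in low dimensions by Lesourd--Unger--Yau and Chodosh--Li.

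\begin{theorem}[\cite{SY,LUY,CL}]\label{SYthm}
A conformal map from a complete, connected, conformally flat manifold of dimension at least $3$ and nonnegative scalar curvature to the sphere of the same dimension is injective. The boundary of its image has zero Newtonian capacity.
\end{theorem}

\section{The focal form and the GJMS operators}\label{focal}

The pullback by $\beta$ of a holomorphic $2n$-form has a well-defined part with $n$ differentials along the fiber $\cp(E)$. This gives a map $K_Q|_{\cp(E)}\to K_{\cp(E)}\otimes\Ext^nT^*_EZ$. We have $K_Q=\mathcal O(-2n)$ and $K_{\cp(E)}=\mathcal O(-n-1)\otimes\det E^*$, so the map is an element
\[
p_E\in\mathrm{Sym}^{n-1}E^*\otimes\det E^*\otimes\Ext^nT_E^*Z.
\]
We call $p_E$ the \emph{focal form}. It is $G$-equivariant.

Choose $\hat x$ in the forward cone over $x=\pi(E)$, and a unitary basis $e_1,\dots,e_n$ of $E/x$. Evaluating on $\hat x\wedge e_1\wedge\dots\wedge e_n$ turns $p_E$ into a homogeneous polynomial map $E\to\Ext^nT_E^*Z$ of degree $n-1$. This map is defined up to a unit scalar and scales linearly with $\hat x$. In a flat chart, let $p(v)$ be its value at the lift of $x+v$, for $v\in D$. By construction, with Lebesgue measures $dz$ and $dv$,
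\begin{equation}\label{fiber}
T\wedge\alpha_*\beta^*(f\,dz)=c\Big(\int_Df(x+v)\,\|p(v)\|_E^2\,dv\Big)\,d\nu(E).
\end{equation}

The coordinates of \cite{BSV} make $p$ explicit. Use null coordinates $(z^i,\tilde z^i)$ on $\cc^{2n}$, with real points $\tilde z=\bar z$. A generic plane is $z^i=W_i+\sum_j\xi_{ij}\tilde z^j$ with $\xi$ skew, and $p$ is a nonzero multiple of
\[
\bigwedge_{i=1}^n\Big(dW_i+\sum_j\tilde z^j\,d\xi_{ij}\Big).
\]
At the real point of the plane, the factors are the horizontal $(1,0)$-forms $dz^i-\sum_j\xi_{ij}d\bar z^j$. By Euclidean invariance it follows that
\begin{equation}\label{p0}
T\wedge\pi^*dx=c\,\|p(0)\|_E^2\,d\nu(E).
\end{equation}

Let $\phi$ be a smooth density of weight $k-n$. Its Taylor series at $\hat x$ extends to the complex null cone, and so restricts to $E$. The product $\phi\,p_E$ is homogeneous of degree $k-1$. By Euler's identity, its $k$-th derivative at $\hat x$ descends to $E/x$. Put
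\[
D_k\phi(v)=\frac1{k!}\,\frac{d^k}{dt^k}\Big|_{t=0}(\phi\,p_E)(\hat x+tv),\qquad v\in E/x.
\]
In a flat chart this is the term of degree $k$ in $\phi(x+v)p(v)$. The $k$-th derivative has degree $-1$ and the normalization of $p_E$ has degree $1$, so $D_k\phi$ does not depend on the scale of $\hat x$. Therefore
\[
\Theta_k(\phi)=i^{n^2}\int_{|v|=1}D_k\phi(v)\wedge\overline{D_k\phi(v)}\;dv
\]
is a $G$-equivariant $(n,n)$-form. It is thus defined on $Z(M)$ for any conformally flat $M$, and $T\wedge\Theta_k(\phi)\ge0$ for positive $T$.

\begin{theorem}\label{square}
Let $M$ be conformally flat, not necessarily compact. Let $T$ be a closed positive current of bidimension $(n,n)$ and degree $d$ on $Z(M)$. For each $k\ge1$ there is a constant $c_{n,k}>0$ such that
\begin{equation}\label{identity}
T\big(\Theta_k(\phi)\big)=c_{n,k}\,d\int_M\bar\phi\,P_{2k}\phi
\end{equation}
for all compactly supported densities $\phi$ of weight $k-n$. The same holds for densities with values in a flat unitary Hilbert bundle.
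\end{theorem}

\begin{proof}
Both sides come from sesquilinear forms that vanish on pairs with disjoint supports. Using a fine partition of unity and polarization, we may assume that $\phi$ is supported in a domain $U\subset\rr^{2n}$. Summing over a flat orthonormal frame, we may assume that it is scalar. Put
\[
\Phi(x+iy)=\sum_{|\mathbf{j}|\le2k}\partial^{\mathbf j}\phi(x)\frac{(iy)^{\mathbf j}}{\mathbf j!},\qquad
f=|\Phi|^2\rho(|y|/\epsilon),
\]
where $\rho\ge0$ is smooth, compactly supported, and equal to $1$ near $0$. For small $\epsilon$, $f$ is supported in the part of $\cD(U)$ where $d(z)=d$. Lemma~\ref{push} and \eqref{fiber} give
\begin{equation}\label{planch}
c\iint_D\|\Phi(x+v)p(v)\|_E^2\;\rho\Big(\frac{|v|}{\sqrt2\,\epsilon}\Big)\,dv\,d\nu
=d\iint|\Phi(x+iy)|^2\rho\Big(\frac{|y|}\epsilon\Big)\,dx\,dy.
\end{equation}
We compare the coefficients of $\epsilon^{2n+2k}$.

On the left, $\Phi(x+v)$ agrees with the Taylor polynomial of $\phi$ at $x$, evaluated at $v$, up to a uniform $O(|v|^{2k+1})$. Hence
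\[
\Phi(x+v)p(v)=\sum_{j\le2k}f_j(v)+O(|v|^{2k+1}),
\]
where $f_j$ is holomorphic and homogeneous of degree $j$, and $f_k=D_k\phi$. Cross terms integrate to zero by the symmetry $v\mapsto e^{i\theta}v$. The coefficient is therefore $c\,T(\Theta_k(\phi))$.

On the right, Plancherel's theorem gives
\[
\int|\Phi(x+iy)|^2dx=\sum_{j\le2k}\int|\hat\phi(\omega)|^2\,\frac{(-2y\cdot\omega)^j}{j!}\,d\omega+O(|y|^{2k+1}).
\]
The coefficient is therefore $c\,d\int|\omega|^{2k}|\hat\phi|^2=c\,d\int\bar\phi\,(-\Delta)^k\phi$.
\end{proof}

\section{Warped product structures}\label{warped}

A round circle $C$ consists of the null lines in a Lorentzian $3$-space $W\subset V$. It is the real locus of the conic $Q\cap\cp(W_\cc)\cong\cp^1$. Put
\[
\Sigma=\{E\in Z:E\cap W_\cc\ne0\}.
\]
A point of $S^{2n}\setminus C$ is spanned by $h+s$, with $h\in H^2\subset W$ and $s\in S^{2n-2}\subset W^\perp$. A vector of $W_\cc$ orthogonal to $h+s$ lies in $T_hH^2\otimes\cc$. So, away from $C$, $\Sigma$ consists of the complex structures that preserve $TH^2$. \emph{Warped products are the multivalued OCSes contained in $\Sigma$.}

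The map $E\mapsto(E\cap W_\cc,\,E\cap W_\cc^\perp)$ identifies $\Sigma$ with $\cp^1\times Z'$. Here $Z'$ is the variety of isotropic $(n-1)$-planes in $W_\cc^\perp=\cc^{2n-1}$, which is the twistor space of $S^{2n-2}$. The map is bijective because an isotropic $n$-plane lies in exactly one $E\in Z$. This explains \eqref{wp}. The fiber $\{z\}\times Z'=Z_z$ lies over $z$ if $z\in C$, and over a sphere $\{h\}\times S^{2n-2}$ otherwise.

\begin{proposition}\label{exist}
A closed Kleinian manifold $M=\Omega/\Gamma$ whose limit set lies in a circle admits a multivalued OCS.
\end{proposition}

\begin{proof}
Subvarieties can be pushed down finite coverings, so we may pass to a subgroup of finite index.

If $\Lambda=\emptyset$, we may take $M=S^{2n}$. A generic $n$-dimensional linear section of $Z$ meets every fiber, so one of its components dominates by Sard's theorem. If $\Lambda=\{\infty\}$, then $\Gamma$ consists of similarities acting freely, hence of isometries. By Bieberbach's theorem we may take $M$ to be a flat torus, which has a constant OCS. If $\Lambda=\{0,\infty\}$, we may take $\Gamma$ to be generated by $tA$ with $t>1$ and $A\in\SO(2n)$, and $A$ commutes with some constant OCS.

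Otherwise $\Lambda$ is infinite and $\Gamma$ preserves $W$. By Selberg's lemma we may assume that $\Gamma$ is torsion-free and lies in $\SO_\circ(W)\times\SO(W^\perp)$. It then acts on $\cp^1$ as a Fuchsian group with limit set $\Lambda$. The manifold
\[
\Sigma_M=\big((\cp^1\setminus\Lambda)\times Z'\big)/\Gamma
\]
is closed in $Z(M)$, hence compact. It is a holomorphic $Z'$-bundle over a compact, possibly disconnected, Riemann surface. Its vertical anticanonical bundle is relatively ample, so it is projective.

Let $X\subset\Sigma_M$ be a generic linear section of dimension $n$. Its codimension is $(n-1)(n-2)/2$. For $x=h+s\notin C$, choose $z$ in the conic with $z\perp h$. Then $Z_x\cap Z_z\cong\SO(2n-2)/\mathrm U(n-1)$ is a compact complex submanifold of $\Sigma$ of dimension $(n-1)(n-2)/2$, so its image meets $X$. Thus $\pi(X)$ has positive measure, and some component of $X$ dominates.
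\end{proof}

\section{The size of the limit set}\label{limit}

In this section we prove Theorem~\ref{size}. Let $T$ be closed and positive on $Z(M\setminus K)$, of degree $d>0$. Put $k=n-a$.

Since $\cH^{2n-2k}(K)=0$, there are smooth functions $\theta_j$, equal to $1$ near $K$ and supported within distance $1/j$ of $K$, with $\theta_j\to0$ in the Sobolev space $W^{k,2}(M)$. This is \cite[Lemma~3.2]{HP}, applied in charts and patched by a partition of unity.

\begin{lemma}\label{kleinian}
$M$ is a Kleinian manifold $\Omega/\Gamma$, and $\dim_{\cH}\Lambda\le\delta$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{square} for $P_2$ to $(1-\theta_j)\phi$ and let $j\to\infty$. We find that the Yamabe operator of $M$ is nonnegative. Its first eigenfunction gives a conformal metric of nonnegative scalar curvature. By Theorem~\ref{SYthm}, the universal cover develops onto a domain $\Omega$ whose boundary has zero capacity. Such a set has measure zero and does not separate. So $\Lambda:=S^{2n}\setminus\Omega$ equals $\partial\Omega$ and has measure zero.

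It remains to check that $\Lambda$ is the limit set and to bound its dimension. Both are clear if $\Lambda$ has at most one point. Otherwise let $\varrho=\mathrm{dist}(\cdot,\Lambda)$, and consider Ferrand's metric $u|dx|$, where
\[
u(x)=\sup_{\lambda,\lambda'\in\Lambda}\frac{|\lambda-\lambda'|}{|x-\lambda|\,|x-\lambda'|}.
\]
It is $\Gamma$-invariant, and $c/\varrho\le u\le2/\varrho$. In particular $\log\varrho$ is Lipschitz for this metric.

Take a compact set $F\subset\Omega$ with $\Gamma F=\Omega$, and $o\in F$. On $F$ we have $|\gamma'|=u/(u\circ\gamma)\asymp\varrho(\gamma o)$, uniformly in $\gamma$. Thus $\varrho\asymp|\gamma'(o)|$ on $\gamma F$, and $\gamma F$ has diameter $O(|\gamma'(o)|)$. Hence $\Lambda$ is the set of accumulation points of $\Gamma o$. Moreover, for $\delta<s\le2n$,
\[
\mathrm{vol}\{\varrho<\epsilon\}\le c\sum_{|\gamma'(o)|\le c\epsilon}|\gamma'(o)|^{2n}=O(\epsilon^{2n-s}).
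\]
So $\Lambda$ has upper Minkowski dimension at most $\delta$.
\end{proof}

Let $\mathcal E$ be the space of smooth densities of weight $-a$ on $S^{2n}$.

\begin{lemma}\label{hilbert}
Suppose that $\Lambda$ is infinite and $\delta\ge2a$. Then there are a unitary representation $H$ of $\Gamma$, a continuous equivariant linear map $\iota:\mathcal E\to H$, and an infinite set $\Lambda_0\subset\Lambda$, such that
\[
f=0\text{ near }\Lambda\quad\Longrightarrow\quad\iota f=0\quad\Longrightarrow\quad f=0\text{ on }\Lambda_0.
\]
\end{lemma}

\begin{proof}
If $\delta=2a$, take $\mu$ from (K2). The norm $\int|f|^2d\mu$ is invariant on $\mathcal E$, so we can take $H=L^2(\mu)$ and $\Lambda_0=\Lambda$.

If $\delta>2a$, complete $\mathcal E$ in the $G$-invariant norm $\int\bar fP_{2k}f$. Let $H$ be the quotient by the closure of the densities that vanish near $\Lambda$. By (K3) and Frostman's lemma, $\Lambda$ carries a probability measure $\mu$ with
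\[
\iint|\lambda-\lambda'|^{-2a}\,d\mu\,d\mu<\infty.
\]
Its support $\Lambda_0$ is infinite. The kernel is a multiple of the Green's function of $P_{2k}$. So for each bounded $g$ the functional $f\mapsto\int fg\,d\mu$ is continuous for our norm, and it descends to $H$. Hence $\iota f=0$ implies $f=0$ on $\Lambda_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{size}]
By Lemma~\ref{kleinian}, it suffices to rule out the situation of Lemma~\ref{hilbert}. The map $\iota$ depends only on germs along $\Lambda$, so for $x\in\Omega$ we may put
\[
\psi(\hat x)=\iota\big(\ip{\hat x}{\cdot}^{-a}\big)\in H.
\]
This is a smooth equivariant density of weight $-a=k-n$, so it defines a section of a flat unitary Hilbert bundle over $M$. It satisfies $P_{2k}\psi=0$, because the Green's function does so away from its pole.

By Theorem~\ref{square} and the self-adjointness of $P_{2k}$,
\[
T\big(\Theta_k(\psi-\theta_j\psi)\big)=c_{n,k}\,d\int_M\big(P_{2k}(\theta_j\psi),\,\theta_j\psi\big)_H\longrightarrow0.
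\]
The integrand on the left is nonnegative. Hence $T\wedge\Theta_k(\psi)=0$ on $Z(M\setminus K)$. Lifting to $\Omega$, we get $D_k\psi(v)\in N_E\otimes H$ for $\nu$-almost every $E$ and all $v$.

Since $d>0$, \eqref{p0} lets us choose such an $E$ with $p(0)\notin N_E$. Compose $p$ with a linear functional that kills $N_E$ and takes $p(0)$ to $1$. This gives a polynomial $q=1+q_1+q_2+\cdots$ on $D$ such that $\psi(x+v)q(v)$ has no term of degree $k$. By Lemma~\ref{hilbert}, the same is true of $(1+\ell_\lambda(v))^{-a}q(v)$ for each $\lambda\in\Lambda_0$, where the linear form $\ell_\lambda$ is defined by
\[
\ip{\widehat{x+v}}{\lambda}=\ip{\hat x}{\lambda}\big(1+\ell_\lambda(v)\big).
\]
That is,
\[
\sum_{j=0}^k\binom{-a}{j}\,q_{k-j}\,\ell_\lambda^{\,j}=0.
\]
This is an equation of degree exactly $k$ for $\ell_\lambda$ in the integral domain $\cc[D]$, so it has at most $k$ solutions. But the $\ell_\lambda$ are distinct by Lemma~\ref{indep}, and $\Lambda_0$ is infinite. This is a contradiction.
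\end{proof}

\section{Subvarieties of the twistor space}\label{final}

\subsection{Counting complex points}
In this subsection, $B\subset S^{2n}$ is a closed set with $\cH^2(B)=0$, $U=S^{2n}\setminus B$, and $T$ is a closed positive current of bidimension $(n,n)$ and degree $d$ on $Z(U)$.

\begin{lemma}\label{count}
For every smooth top-degree form $w\ge0$ on $Q$,
\[
\int_{Z(U)}T\wedge\alpha_*\beta^*w\le2d\int_Qw.
\]
\end{lemma}

\begin{proof}
A non-real point $z\in\cD(U)$ is spanned by $n_1+in_2$, with $n_1,n_2$ orthonormal and spacelike. The points of $S^{2n}$ orthogonal to $z$ form a round sphere $S\cong S^{2n-2}$ contained in $U$, and $n_1,n_2$ frame its normal bundle.

On $\pi^{-1}(S)$, consider the section of $\pi^*TS$ that sends $J$ to the tangential part of $Jn_1$. On each fiber, $J\mapsto Jn_1$ is a submersion onto the unit sphere in $n_1^\perp$. So the section vanishes transversally, and its zero set is $\{Jn_1=\pm n_2\}=Z_z\sqcup Z_{\bar z}$. Since $\chi(S)=2$, we get
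\[
\pm[Z_z]\pm[Z_{\bar z}]=2[Z_x]\qquad(x\in S)
\]
in the homology of $\pi^{-1}(S)$. In the homology of $Z$ these three cycles have the same nonzero class, so both signs are positive. Lemma~\ref{push} now gives $d(z)+d(\bar z)=2d$. Hence $d(z)\le2d$, which proves the lemma for $w$ compactly supported in $\cD(U)$.

For $E\in Z(U)$, the set $\cp(E)\setminus\cD(U)$ is a union of hyperplanes depending smoothly on $b\in B$. It is covered by countably many Lipschitz images of subsets of $B\times\rr^{2n-2}$, so it has measure zero in $\cp(E)$. The general case follows from \eqref{fiber} by monotone convergence.
\end{proof}

\begin{proposition}\label{vanish}
Suppose that $U$ and $T$ are invariant under a loxodromic element $\gamma$ with fixed points $\lambda,\lambda'\in B$. Then, for $\nu$-almost every $E$, the focal form $p_E$ maps $E\cap\lambda^\perp\cap\lambda'^\perp$ into $N_E$.
\end{proposition}

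\begin{proof}
Let $Q'\subset Q$ be the smooth quadric of codimension two orthogonal to $\lambda$ and $\lambda'$. The element $\gamma$ acts on $Q'$ through $\SO(2n)$, so it preserves a volume form $w'$ there. By Lemma~\ref{indep}, $\cp(E)$ is transverse to $Q'$ for each $E\in Z(U)$. Thus $\beta^{-1}(Q')$ is a $\cp^{n-2}$-bundle over $Z(U)$. Integrating $\beta^*w'$ over its fibers gives a smooth $\gamma$-invariant $(n,n)$-form $\Xi$ on $Z(U)$. We claim that
\begin{equation}\label{finite}
\int_{Z(U)}T\wedge\Xi\le2d\int_{Q'}w'.
\end{equation}

By a partition of unity, it suffices to prove this for a nonnegative form $g(u)|du|^2$ in place of $w'$, supported in a holomorphic chart $(s,u)\in\cc^2\times\cc^{2n-2}$ where $Q'=\{s=0\}$. By transversality, $s$ extends locally to fiber coordinates $(s,t)$ for $\alpha$. The part of $\beta^*(ds\wedge du)$ with $n$ fiber differentials is $\tilde p(s,t)\wedge ds\wedge dt$, where $\tilde p$ is $p_E$ times a nowhere zero function. The corresponding part of $\beta^*du$ on $\beta^{-1}(Q')$ is $\pm\tilde p(0,t)\wedge dt$.

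Put $w_\epsilon=\epsilon^{-4}\rho(s/\epsilon)g(u)|ds\,du|^2$, where $\rho\ge0$ is a bump function of integral $1$. These expressions show that $\alpha_*\beta^*w_\epsilon$ converges locally uniformly, as $\epsilon\to0$, to the fiber integral of $\beta^*(g|du|^2)$. Lemma~\ref{count} and Fatou's lemma give \eqref{finite}.

The same expressions show that the density of $T\wedge\Xi$ with respect to $\nu$ is the integral of $\|p_E\|_E^2$ over $\cp(E)\cap Q'$ against a smooth positive weight. So $T\wedge\Xi$ is a finite, positive, $\gamma$-invariant measure. The infinite cyclic group generated by $\gamma$ acts properly discontinuously on $Z(U)$, so this measure is zero.
\end{proof}

\subsection{The classification}
Let $\Gamma$ have infinite limit set $\Lambda$, and let $W\subset V$ be the span of $\Lambda$. It is Lorentzian, of dimension at least $3$.

\begin{lemma}\label{pencil}
Let $\pi(E)\notin\Lambda$, and let $q\ne0$ be a homogeneous polynomial on $E$. Suppose that $q$ vanishes on $E\cap\lambda^\perp\cap\lambda'^\perp$ for all pairs $(\lambda,\lambda')$ of distinct points in a nonempty open subset of $\Lambda\times\Lambda$. Then either $\dim W=3$ and $E\cap W_\cc\ne0$, or $\dim W=4$ and $\pi(E)\subset W$.
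\end{lemma}

\begin{proof}
Every nonempty open subset $O$ of $\Lambda$ spans $W$. Indeed, by (K1) we can choose a loxodromic element with attracting point in $O$, and a basis of $W$ from $\Lambda$ that avoids the repelling point. A high power of this element moves the basis into $O$.

Now suppose that the hypothesis holds on $O\times O'$, with $O$ and $O'$ disjoint. The hyperplanes $E\cap\lambda^\perp$, for $\lambda\in O$, are distinct and infinite in number. Fix one on which $q$ is not identically zero. On it, $q$ vanishes on only finitely many hyperplanes. Hence $L=E\cap\lambda^\perp\cap\lambda'^\perp$ is constant as $\lambda'$ ranges over some nonempty open subset of $O'$. That subset spans $W$, so $L\perp W$.

The map $W_\cc\to E^*$ therefore has rank $2$. Its kernel $E\cap W_\cc$ is isotropic of dimension $\dim W-2$, which forces $\dim W\le4$. If $\dim W=4$, the kernel is maximal isotropic in $W_\cc$. It then contains a real line, which must be $\pi(E)$.
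\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We have seen that (i) implies (ii), and Proposition~\ref{exist} shows that (iii) implies (i). Assume (ii). By Theorem~\ref{size} with $a=1$, $M$ is Kleinian and $\cH^2(\Lambda)=0$. A finite limit set has at most two points, so we may assume that $\Lambda$ is infinite.

Let $B$ be the union of $\Lambda$ and the preimage of $K$ in $\Omega$. It is closed and $\cH^2(B)=0$. Lift $T$ to $Z(S^{2n}\setminus B)$, and apply Proposition~\ref{vanish} to each of the countably many loxodromic elements of $\Gamma$. By (K1) and continuity, for $\nu$-almost every $E$,
\begin{equation}\label{allpairs}
p_E\big(E\cap\lambda^\perp\cap\lambda'^\perp\big)\subset N_E\qquad\text{for all distinct }\lambda,\lambda'\in\Lambda.
\end{equation}

Call $E$ \emph{good} if \eqref{allpairs} holds and $p_E(\hat x)\notin N_E$. For good $E$, composing $p_E$ with a suitable functional that kills $N_E$ gives a polynomial $q$ as in Lemma~\ref{pencil}. By \eqref{p0}, the good points carry the measure $T\wedge\pi^*\mathrm{vol}$, which projects to $d\cdot\mathrm{vol}$. So good points exist, and they do not all lie over a $2$-sphere. Lemma~\ref{pencil} gives $\dim W=3$, which is (iii). It also shows that every good point lies in $\Sigma$.

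Finally, let $T$ be integration over a multivalued OCS $X$. On each component of the lift of $X$, the real analytic map $\pi$ has rank $2n$ almost everywhere, so almost every point is good. Since $\Sigma$ is closed, it contains the lift of $X$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{single}]
If $\Lambda$ is finite, the conclusion follows as in the proof of Proposition~\ref{exist}. If it is infinite, then $J$ preserves the splitting of $H^2\times S^{2n-2}$. The preimage of $K$ projects to a null set in $H^2$, so some sphere $\{h\}\times S^{2n-2}$ avoids it. This sphere is a complex submanifold, and its graph is a compact complex submanifold of the projective manifold $Z$. As in \cite{LeB}, this is impossible because $b_2(S^{2n-2})=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{all}]
Let $\tilde Y\subset Z(\Omega)$ be the lift of $Y$, of dimension $n+r$. For $\lambda\in\Lambda$, the holomorphic map
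\[
g_\lambda(E)=(E\cap\lambda^\perp+\lambda)/\lambda
\]
sends $Z(\Omega)$ to the variety of maximal isotropic subspaces of $\lambda^\perp/\lambda\cong\cc^{2n}$. Let $\sigma_\lambda$ be the pullback of an $\mathrm O(2n)$-invariant K\"ahler form. The differential of $g_\lambda$ restricts an element of $T_EZ=\Ext^2E^*$ to $E\cap\lambda^\perp$. So for $\lambda\ne\lambda'$, the kernel of the semipositive form $\sigma=\sigma_\lambda+\sigma_{\lambda'}$ is spanned by $(\lambda\wedge\lambda')|_E$. This is the value at $E$ of the vector field defined by $\lambda\wedge\lambda'\in\Ext^2W=\mathfrak{so}(m+1,1)$.

Fix a smooth point $E\in\tilde Y$ at which $\pi|_{\tilde Y}$ has rank $2n$; if $m=2$, assume also that $\pi(E)\notin S^m$. Such points are dense. The form $p_E(\hat x)$ is nonzero on $T_E\tilde Y$, so evaluating $p_E$ on a suitable $n$-vector of $T_E\tilde Y$ gives a polynomial $q\ne0$.

Let $A\subset\Lambda\times\Lambda$ be the open set of pairs for which $(\lambda\wedge\lambda')|_E\notin T_E\tilde Y$. Suppose that $(\lambda,\lambda')\in A$ is the fixed pair of a loxodromic $\gamma\in\Gamma$. The current $T=[\tilde Y]\wedge\sigma^r$ is closed, positive and $\gamma$-invariant, of bidimension $(n,n)$. Near $E$, the form $\sigma$ is positive definite on $\tilde Y$, so the null spaces of $T$ consist of the $n$-forms that vanish on $T\tilde Y$. By Proposition~\ref{vanish} and continuity, $q$ vanishes on $E\cap\lambda^\perp\cap\lambda'^\perp$.

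By (K1), the same holds for all pairs in $A$. Since $\dim W=m+2\ge4$, Lemma~\ref{pencil} and our choice of $E$ show that $A$ is empty. The elements $\lambda\wedge\lambda'$ span $\Ext^2W$, which proves the tangency. If $m=2n$, these vector fields span $T_EZ$ over $\cc$, so $Y=Z(M)$.
\end{proof}

\subsection{Final Remarks.}
The condition in Theorem~\ref{main} is not topological. A connected sum of two or more copies of $S^1\times S^{2n-1}$ has a multivalued OCS when it is uniformized by a Fuchsian Schottky group. It has none after any perturbation of the group that moves the limit set off every circle.

We have not classified the multivalued structures themselves when $\Lambda$ is finite; on the sphere they include every dominating $n$-fold in $Z$. Also, the hypothesis $\cH^2(\Lambda)=0$ in Theorem~\ref{all} is not automatic for dominating subvarieties of dimension greater than $n$. This leaves the following open.

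\begin{question}
Let $M$ be a closed conformally flat manifold with Zariski dense holonomy. Can a proper subvariety of $Z(M)$ of dimension greater than $n$ dominate $M$?
\end{question}

\end{document}
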